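\documentclass[11pt, oneside, leqno]{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\ra}{\rightarrow}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@theorem\makeatother

\title{A note on a perfect matrix group and its localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that a localization of a perfect group can fail
to be perfect, using a Heisenberg group extended by $A_5$.
\end{abstract}

\maketitle

\section{Introduction}

A functor $L$ from groups to groups, together with a natural map
$\eta\colon G\ra LG$, is called a localization if $\eta_{LG}$ and $L\eta_G$
are equal isomorphisms for every $G$. Such functors always take abelian
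groups to abelian groups \cite{Cas}, but they can destroy finiteness
\cite{LibFin} and nilpotency \cite{IK}. The corresponding question for
perfect groups goes back to Farjoun and was raised in \cite{Cas, Lib}.
Here we give a short proof of its known answer.

\begin{theorem}[\cite{BF, RSV}]\label{MAIN}
There are a perfect group $P$ and a localization functor $L$ for which the
group $LP$ is not perfect.
\end{theorem}

The earlier proofs rest on combinatorial group theory. Badzioch and Feshbach
\cite{BF} study torsion and commuting elements in one-relator groups.
Rodr\'iguez, Scherer and Viruel \cite{RSV} use Baumslag's transfinite
construction of groups with unique roots. Prze\'zdziecki \cite{Prz} later
used Bass--Serre theory to obtain an example in which $P$ is even finite.

We take from \cite{BF} the idea of enlarging a central subgroup of $P$ to a
copy of $\Q$. The hard step there is to show that all endomorphisms of $P$
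preserve this subgroup. What is new here is the choice of $P$, which makes
that step immediate: the central elements in question are commutators of
$60$th powers, and commutators of $60$th powers are central in the whole
group (Lemma \ref{CENTER}). Both $P$ and $LP$ are explicit subgroups of
$SL_7(\Q)$.

\section{Proofs}

We recognize localizations by the usual criterion \cite[Lemma 2.1]{Cas}.
It is purely formal; for completeness its proof is recalled at the end.

\begin{lemma}\label{CRITERION}
Let $\eta\colon G\ra H$ be a homomorphism such that every homomorphism
$f\colon G\ra H$ equals $\bar f\eta$ for exactly one endomorphism $\bar f$
of $H$. Then $H\cong LG$ for some localization functor $L$, with $\eta$
corresponding to the natural map.
\end{lemma}

\vskip .4cm

\noindent{\bf Construction of the groups $\boldsymbol{P\subset H}$. }
Let $R=\Z[1/60]$, a proper subring of $\Q$, and let
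$$V=\{v\in R^5 \mid v_1+\dots+v_5=0\}.$$
The alternating group $A_5$, which is perfect and has order $60$, acts on $V$
by permuting coordinates, and it preserves the dot product $u\cdot v\in R$.
Let $N$ be the Heisenberg group $V\times V\times\Q$, with multiplication
$$(u,v,t)(u',v',t')=(u+u',\ v+v',\ t+t'+u\cdot v').$$
Define
$$H=N\rtimes A_5, \qquad \text{where }\
\sigma(u,v,t)\sigma^{-1}=(\sigma u,\sigma v,t).$$
In terms of $7\times 7$ block matrices,
$$(u,v,t)\sigma=
\begin{pmatrix}1&u^{T}\sigma&t\\0&\sigma&v\\0&0&1\end{pmatrix}.$$
Write $x(u)=(u,0,0)$, $y(v)=(0,v,0)$ and $z(t)=(0,0,t)$. The maps $x,y,z$ are
homomorphisms, and $(u,v,t)=y(v)x(u)z(t)$. The subgroup $C=z(\Q)$ is central
in $H$, and $N/C\cong V\oplus V$ is abelian. We also have
\begin{equation}\label{COMM}
[x(u),y(v)]=z(u\cdot v).
\end{equation}
Every $r\in R$ occurs as $u\cdot v$: take $u=r(e_1-e_2)$ and $v=e_1-e_3$,
where $e_1,\dots,e_5$ is the standard basis of $R^5$. Finally, since $H/N$
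has order $60$,
\begin{equation}\label{POWER}
h^{60}\in N\quad\text{for all } h\in H.
\end{equation}

Dot products of vectors of $V$ lie in $R$, so $(u,v,t)\sigma\mapsto t+R$ is
a homomorphism of $H$ onto the non-trivial abelian group $\Q/R$. Hence
\emph{$H$ is not perfect}. Let $P$ be the kernel of this homomorphism. Then
$$H=PC \quad\text{and}\quad P\cap C=z(R).$$

\begin{proposition}\label{PERFECT}
The group $P$ is perfect.
\end{proposition}

\begin{proof}
The group $P$ is generated by $A_5$, $z(R)$, $x(V)$ and $y(V)$. The first of
these lies in $[P,P]$ because it is perfect, and the second by \eqref{COMM}.
The group $V$ is generated by the vectors $r(e_i-e_j)$ with $r\in R$ and
$i\neq j$. Choose $k\neq i,j$ and a $3$-cycle $\sigma$ which sends $j$ to $i$
and fixes $k$. For $w=r(e_j-e_k)$ we get $r(e_i-e_j)=\sigma w-w$, and
$$x(\sigma w-w)=\sigma x(w)\sigma^{-1}x(w)^{-1}$$
is a commutator in $P$. The same holds with $y$ in place of $x$.
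\end{proof}

By Lemma \ref{CRITERION}, Theorem \ref{MAIN} will follow once we check that
each homomorphism $f\colon P\ra H$ extends to exactly one endomorphism
$\bar f$ of $H$.

\vskip .4cm

\noindent{\bf Uniqueness of the extension. }
Let $\bar f$ be an extension of $f$. The group $\bar f(C)$ is divisible, so
it lies in $N$ by \eqref{POWER}. Its image in $N/C\subset R^{10}$ is trivial,
since no non-zero element of $R$ is divisible by all powers of $7$. Thus
$\bar f$ restricts to an endomorphism of $C\cong\Q$, which is determined by
the value $\bar f(z(1))=f(z(1))$. As $H=PC$, the map $\bar f$ is determined
by $f$.

\vskip .4cm

\noindent{\bf Existence of the extension. }
Here the only thing needed is the following observation.

\begin{lemma}\label{CENTER}
Every homomorphism $f\colon P\ra H$ maps $z(R)$ into $C$.
\end{lemma}

\begin{proof}
By \eqref{POWER} we have $f(x(u))=f(x(u/60))^{60}\in N$ for all $u\in V$,
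and likewise $f(y(v))\in N$. Now \eqref{COMM} gives
$f(z(u\cdot v))\in[N,N]\subseteq C$.
\end{proof}

An additive map $R\ra\Q$ is multiplication by a rational number, so there is
$q\in\Q$ with $f(z(r))=z(qr)$ for all $r\in R$. Set
$$\bar f(p\,z(t))=f(p)\,z(qt)\qquad (p\in P,\ t\in\Q).$$
This is well defined because $f$ and $z(t)\mapsto z(qt)$ agree on
$P\cap C=z(R)$, and it is a homomorphism because $C$ is central. It extends
$f$, so Theorem \ref{MAIN} is proved. \qed

\vskip .4cm

\noindent{\bf Proof of Lemma \ref{CRITERION}. }
This is the standard adjoint functor argument. Call a group $X$ \emph{local}
if $\eta^\ast\colon\Hom(H,X)\ra\Hom(G,X)$ is bijective. The group $H$ is
local, and limits of local groups (products, intersections, preimages,
equalizers) are local. For any group $A$ let $e\colon A\ra H^{\Hom(A,H)}$ be
the evaluation map, and let $LA$ be the smallest local subgroup of this power
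that contains $e(A)$.

Suppose that $X$ is a local subgroup of some power $H^I$. A homomorphism
$g\colon A\ra X$ has its coordinates in $\Hom(A,H)$, so $g=Fe$ for a
homomorphism $F\colon H^{\Hom(A,H)}\ra H^I$ made of coordinate projections.
The subgroup $F^{-1}(X)$ is local and contains $e(A)$, so $F(LA)\subseteq X$.
Two homomorphisms $LA\ra X$ which agree on $e(A)$ are equal, since their
equalizer is local. Hence $e\colon A\ra LA$ is universal among maps from $A$
to local subgroups of powers of $H$, and so $L$ is a localization functor.
For $A=G$ the map $\eta$ has the same universal property, which identifies
$LG$ with $H$. \qed

\end{document}
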